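\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator\Ree{Re}
\DeclareMathOperator\Mab{Mab}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\osc{osc}
\newcommand{\R}{\mathrm{R}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Convergence of the Chern-Calabi flow without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of Shen's Chern-Calabi flow on compact Hermitian manifolds with vanishing first Bott-Chern class. On a complex surface, we show that the flow starting at any Gauduchon metric either becomes singular before a time determined by its $\partial\bar\partial$-class and its Mabuchi energy, or exists for all time and converges exponentially to a Chern-Ricci-flat metric. In higher dimensions we prove the same alternative when the oscillation of the potential is bounded. No bound on the curvature is assumed.
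\end{abstract}
\maketitle

\section{Introduction}

The Calabi flow \cite{calabi} deforms a K\"ahler metric inside its class by
\[
\frac{\partial}{\partial t}\omega(t)=\ddb\, \R(\omega(t)),
\]
where $\R$ is the scalar curvature. Chen-He \cite{chen-he} proved short-time existence, and extension under a Ricci curvature bound. Chen-Cheng \cite{cc} showed that a scalar curvature bound is enough for extension. Smooth convergence was obtained by Sz\'ekelyhidi \cite{sz} when the curvature is uniformly bounded and the Mabuchi energy is proper. Li-Zhang-Zheng \cite{lzz} obtained it under a uniform $L^p$ bound on $\R$, with $p$ larger than the complex dimension, when the class contains a constant scalar curvature metric. In such a class, convergence in a weak topology holds without curvature bounds, by Berman-Darvas-Lu \cite{bdl}. Recently, Chen-Li-Wang-Zheng \cite{clwz} proved that the flow on a K\"ahler surface exists for all time, and that it converges if the class contains a constant scalar curvature metric. In high dimensions it can become singular in finite time \cite{openai}.

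Shen \cite{shen} extended the Calabi flow to the following non-K\"ahler setting. Let $X$ be a compact connected complex manifold of dimension $n\ge2$ with $c_1^{\mathrm{BC}}(X)=0$, and fix a $\partial\bar\partial$-class of Hermitian metrics satisfying
\begin{equation}\label{GL}
\partial\bar\partial\omega^k=0\quad\text{for } k=1,2.
\end{equation}
This class contains a unique Chern-Ricci-flat metric \cite{tw09,tw10}. We call it $\omega$, scale it to have volume one, and set
\[
\cH=\{\varphi\in C^\infty(X,\mathbb R):\ \omega_\varphi=\omega+\ddb\varphi>0\}.
\]
Up to an additive constant, the Mabuchi energy of Tosatti-Weinkove \cite{tw13} is the entropy
\[
\Mab(\varphi)=\int_X\log\frac{\omega_\varphi^n}{\omega^n}\,\omega_\varphi^n\ \ge 0.
\]
Its gradient flow is the \emph{Chern-Calabi flow}
\begin{equation}\label{flow}
\frac{\partial\varphi}{\partial t}=\R_\varphi+2\Ree\Big\langle \tr T_\varphi,\partial\log\frac{\omega_\varphi^n}{\omega^n}\Big\rangle_\varphi,\qquad \varphi(0)=\varphi_0\in\cH,
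\end{equation}
where $\R_\varphi$ and $T_\varphi$ are the Chern scalar curvature and the torsion of $\omega_\varphi$. (The flow of the same name in \cite{ms} moves in a conformal class and is a different equation.) The main theorem of \cite{shen} says that the solution exists as long as $\R_\varphi$ is bounded, and that $\omega_\varphi\to\omega$ smoothly if $|\R_\varphi|$ is bounded uniformly for all time.

We remove the curvature hypothesis from the convergence statement. Say that a solution \emph{converges exponentially} if $\varphi(t)$ tends to a constant exponentially fast in every $C^k$ norm, so that $\omega_{\varphi(t)}$ tends to $\omega$ in the same way.

\begin{thm}\label{main}
Let $(X,\omega)$ be as above. Let $\varphi(t)$, $t\in[0,T)$, be a maximal solution of \eqref{flow} with $\Mab(\varphi_0)\le M$.
\begin{enumerate}
\item[(i)] If $n=2$, there is $T_0=T_0(X,\omega,M)$ such that either $T\le T_0$, or $T=\infty$ and the solution converges exponentially.
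\item[(ii)] If $n\ge3$, then for every $K$ there is $T_0=T_0(X,\omega,M,K)$ with the following property. If $\osc_X\varphi(t)\le K$ on some closed subinterval of $[0,T)$ of length $T_0$, then $T=\infty$ and the solution converges exponentially.
\end{enumerate}
\end{thm}

On a surface, \eqref{GL} is the Gauduchon condition. Thus (i) applies to every Gauduchon metric on a Kodaira surface, a torus or a K3 surface, and every solution there that exists for all time converges. In higher dimensions, a solution that exists for all time converges if and only if the oscillation of its potential is bounded. In terms of curvature, a one-sided integral bound is enough.

\begin{cor}\label{cor}
Let $p>n$. Suppose that $\Mab(\varphi_0)\le M$ and that $\int_X\max(\R_\varphi,0)^p\,\omega_\varphi^n\le M$ on $[0,T)$. Then either $T\le T_0(X,\omega,M,p)$, or $T=\infty$ and the solution converges exponentially.
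\end{cor}

We do not exclude singularities before the time $T_0$, even on surfaces. We also do not prove that the oscillation bound is automatic when $n\ge3$.

The K\"ahler results in \cite{bdl,clwz} use the geodesic convexity of the Mabuchi energy, which we do not have in the presence of torsion. Our proof compares $\varphi$ with a second solution that is close to a constant in a strong norm, by means of their relative entropy, in the spirit of Dafermos \cite{daf}. We show that after a short time the second solution can be corrected slightly so that the relative entropy is halved. The waiting times and the corrections are summable. Hence, at a finite time, $\varphi$ itself is close to a constant in the strong norm.

The estimates at a fixed time use auxiliary Monge-Amp\`ere equations, following Chen-Cheng \cite{cc} and Guo-Phong-Tong \cite{gpt}. The comparison in time requires control of $\dot\varphi$ where the volume form is small. For this we prove an inequality of parabolic Alexandrov-Bakelman-Pucci type (compare \cite{tso,liu}) that is accurate up to quadratic errors. It is based on a weighted Monge-Amp\`ere energy that absorbs the torsion.

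The paper is organized as follows:
\begin{itemize}
\item In Section 2, we fix notation and collect the pluripotential theory that we need.
\item In Section 3, we discuss the gradient structure of the flow, the stability of its fixed point, and the relative entropy.
\item In Section 4, we prove the estimates at a fixed time and construct the correction.
\item In Section 5, we control the relative entropy along the flow, and prove Theorem \ref{main} and Corollary \ref{cor}.
\end{itemize}

\section{Preliminaries}

Norms, volumes $|E|$, and integrals with no indicated measure refer to $\omega$. We omit $dt$ from time integrals and write $x_\pm=\max(\pm x,0)$. Let $\cH_0=\{\phi\in\cH:\sup\phi=0\}$. Positive constants $C,c$ may change from line to line.

Condition \eqref{GL} says that $\partial\bar\partial\omega=0$ and $\partial\omega\wedge\bar\partial\omega=0$. Hence every wedge product $S$ of $n-1$ forms $\omega+\ddb\phi_i$ is $\partial\bar\partial$-closed. Integrating $\ddb$ of a function of $f$ against $S$ gives
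\begin{equation}\label{ibp}
\int_X g(f)\,\ddb f\wedge S=-\int_X g'(f)\,\sqrt{-1}\partial f\wedge\bar\partial f\wedge S
\end{equation}
for $f\in C^\infty(X,\mathbb R)$ and $g\in C^1(\mathbb R)$. In particular, all mixed volumes of metrics in the class equal one. Letting $g$ approach the indicator function of a half-line, we obtain the \emph{comparison principle}: for $\phi,\chi\in\cH$, the integral $\int_{\{\phi<\chi\}}\omega_\phi^k\wedge\omega_\chi^{n-k}$ is nondecreasing in $k$.

We will often use two known facts. First, every smooth positive volume form of mass one equals $\omega_\phi^n$ for a unique $\phi\in\cH_0$ \cite{tw09,tw10}. Second, there are $\alpha,C>0$ such that
\begin{equation}\label{alpha}
\int_X e^{-\alpha\phi}\le C\qquad\text{for all }\phi\in\cH_0;
\end{equation}
see \cite{tian}, and \cite{dk,tw09} for the Hermitian case. Together they give a form of Ko\l odziej's estimate for sublevel sets \cite{kol}.

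\begin{lemma}\label{sublevel}
Let $\phi\in\cH_0$, $t\ge0$ and $s,b>0$. If $\int_{\{\phi<-t\}}\omega_\phi^n\le b$, then
\[
|\{\phi<-t-s\}|\le C\exp(-cs\,b^{-1/n}).
\]
\end{lemma}
\begin{proof}
By \eqref{alpha} we may assume that $\kappa=(2b)^{1/n}<1$. Choose $\gamma\in\cH_0$ with $2b\,\omega_\gamma^n>\omega_\phi^n$ on $\{\phi\le-t-s/2\}$. At a minimum point of $\phi-\kappa\gamma$ we have $\omega_\phi\ge\kappa\omega_\gamma$, so $\phi>-t-s/2$ there. Thus $\phi\ge\kappa\gamma-t-s/2$ on $X$, and we apply \eqref{alpha} to $\gamma$.
\end{proof}

For a Hermitian metric $\theta$, write $\theta_q=\theta+\ddb q$. For a continuous function $f$, let $P_\theta(f)$ be the largest $\theta$-plurisubharmonic function below $f$. The next lemma is proved by Berman's method \cite{berman}, which Chu-Zhou \cite{cz} used on Hermitian manifolds. We give the proof because the Hessian of our obstacle is bounded only from above.

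\begin{lemma}\label{envelope}
Let $\phi$ be smooth on $X\times[0,\tau]$. Set $f(t)=\min_{0\le r\le t}\phi(r)$ and $q(t)=P_\theta(f(t))$. Then $q$ is continuous, it is nonincreasing and Lipschitz in $t$, and $\ddb q$ is bounded. Moreover, $\dot q\,\theta_q^n=0$ almost everywhere on $\{q<\phi\}$.
\end{lemma}
\begin{proof}
Constants here depend on $\theta$ and $\phi$. The statements about $t$ hold because $P_\theta$ is monotone and commutes with adding constants. Fix $t$. The smooth functions $f_\beta=-\beta^{-1}\log\int_0^1e^{-\beta\phi(rt)}dr$ converge uniformly to $f(t)$ as $\beta\to\infty$, and $\ddb f_\beta\le C\theta$. By Cherrier \cite{cherrier}, there is a smooth $q_\beta$ with
\[
\theta':=\theta_{q_\beta}>0,\qquad \theta'^{\,n}=e^{\beta(q_\beta-f_\beta)}\theta^n.
\]
The maximum principle gives $\beta(q_\beta-f_\beta)\le C$. The function $\chi=(1-\beta^{-1})P_\theta(f_\beta)+\beta^{-1}\min f_\beta$ lies below $f_\beta$, and at a maximum point of $\chi-q_\beta$ we have $\theta'\ge\beta^{-1}\theta$. Hence $q_\beta\ge\chi-n\beta^{-1}\log\beta$. It follows that $q_\beta\to q(t)$ uniformly.

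Let $\Lambda=\tr_\theta\theta'$. Wherever $\Lambda\ge1$, the Hermitian Aubin-Yau computation \cite[Section 9]{tw15} gives
\[
\Delta_{\theta'}\log\Lambda\ge\frac1\Lambda\Delta_\theta\log\frac{\theta'^{\,n}}{\theta^n}-\frac{C_1}{\Lambda}|\partial\log\Lambda|_{\theta'}(\tr_{\theta'}\theta)^{1/2}-C_1\tr_{\theta'}\theta,
\]
where $\Delta_\theta=\tr_\theta\ddb$ and $C_1$ depends only on $\theta$. The first term on the right is at least $\beta(\Lambda-C)/\Lambda$. Put $\Psi=4C_1e^{\sup q_\beta-q_\beta}$, so that $\Delta_{\theta'}\Psi=\Psi(\tr_{\theta'}\theta-n+|\partial q_\beta|^2_{\theta'})$. At a maximum point of $\log\Lambda+\Psi$ we have $\partial\log\Lambda=\Psi\,\partial q_\beta$. If $\Lambda$ is large there, we obtain $0\ge\Psi(\frac12\tr_{\theta'}\theta-n)$. Since $\theta'^{\,n}\le C\theta^n$, this bounds $\Lambda$ at that point, and hence on $X$. Thus $\ddb q$ is bounded independently of $t$.

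On $\{q(t)<f(t)\}$, the densities $e^{\beta(q_\beta-f_\beta)}$ tend to zero locally uniformly. Monge-Amp\`ere measures are continuous under uniform convergence \cite{bt}, so $\theta_q^n=0$ there. Finally, $f$ is locally independent of $t$ on $\{f<\phi\}$, so $\dot q=\dot f=0$ almost everywhere on $\{q=f<\phi\}$.
\end{proof}

\section{Properties of the flow}

For $\varphi\in\cH$, write $\mu=\omega_\varphi^n=e^u\omega^n$, and let $v$ be the right-hand side of \eqref{flow}. The Chern Laplacian of $\omega_\varphi$ and its adjoint in $L^2(\mu)$ are given by
\[
(\Delta f)\,\mu=n\ddb f\wedge\omega_\varphi^{n-1},\qquad (\Delta^*f)\,\mu=n\ddb(f\omega_\varphi^{n-1}).
\]
We have $\R_\varphi=-\Delta u$. The computation of the first variation in \cite[Section 3]{shen} shows that
\begin{equation}\label{gradient}
v=-\Delta^*u,\qquad\text{and}\qquad \frac{d}{dt}\Mab(\varphi)=-\int_Xv^2\mu\quad\text{along the flow}.
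\end{equation}
Since $\Delta^*-\Delta$ is a vector field, every $\eta\in C^2(\mathbb R)$ satisfies
\begin{equation}\label{chain}
\Delta^*\eta(u)=-\eta'(u)v+\eta''(u)|\partial u|_\varphi^2,\qquad \int_X\eta''(u)|\partial u|^2_\varphi\,\mu=\int_X\eta'(u)v\,\mu.
\end{equation}
A unique smooth solution exists for a short time. It continues as long as $\omega_\varphi$ is uniformly positive and $\varphi$ is bounded in $C^{3,\alpha}$ modulo constants \cite{chen-he,shen}.

The operator $L=\Delta_\omega^*\Delta_\omega$ is elliptic, self-adjoint and nonnegative, and its kernel consists of the constants. Hence $\|\phi\|_k:=\|L^{k/4}\phi\|_{L^2}$ is equivalent to the norm of $W^{k,2}/\mathbb R$. Fix $N=n+9$, so that $\|\phi\|_N$ controls $\|d\phi\|_{C^7}$.

\begin{lemma}\label{stable}
There is $\epsilon_0>0$ with the following property. If $\|\varphi_0\|_N\le\epsilon_0$, then the solution of \eqref{flow} exists for all time, $\|\varphi(t)\|_N$ is nonincreasing, and the solution converges exponentially.
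\end{lemma}
\begin{proof}
The expression $v+L\varphi$ is a smooth function of the point and of $(\nabla\varphi,\dots,\nabla^4\varphi)$, and it vanishes to second order when these derivatives vanish. While $\|\varphi\|_N$ is small, Moser's product estimates give $\|v+L\varphi\|_{k-2}\le C_k\|\varphi\|_N\|\varphi\|_{k+2}$ for $k\ge N$. Therefore
\[
\frac12\frac{d}{dt}\|\varphi\|_k^2\le-\big(1-C_k\|\varphi\|_N\big)\|\varphi\|_{k+2}^2.
\]
Taking $k=N$, we see that $\|\varphi\|_N$ is nonincreasing and decays exponentially, so the solution exists for all time. For each $k>N$, the bracket is eventually at least $1/2$, so $\|\varphi\|_k$ decays exponentially. So does $\dot\varphi$, and hence the mean of $\varphi$ converges as well.
\end{proof}

We call a smooth function $\bar\varphi$ with $\|\bar\varphi\|_N\le\epsilon_0$ a \emph{reference potential}, and denote its associated quantities by $\bar\omega,\bar\mu,\bar u,\bar v,\bar\Delta$. Then $|\bar\omega-\omega|$, $\|\bar u\|_{C^2}$ and $\|\bar v\|_{C^4}$ are at most $C\epsilon_0$. If $\bar\varphi$ evolves by the flow, so are $|\partial_t\bar u|$ and $|\partial_t\bar v|$. We assume that $\frac12\omega\le\bar\omega\le2\omega$ and $|\bar u|\le\frac14$.

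Fix $K\ge1$. We call $\varphi\in\cH$ \emph{admissible} if $n=2$, or if $n\ge3$ and $\osc\varphi\le K$. From now on, constants may depend on $(X,\omega)$, and on $K$ when $n\ge3$. We will decrease $\epsilon_0$ finitely many times. The constants $C,c$ do not depend on it.

Given $\varphi\in\cH$ and a reference potential $\bar\varphi$, set
\[
\psi=\varphi-\bar\varphi,\qquad w=u-\bar u,\qquad H=H(\varphi|\bar\varphi)=\int_Xw\,\mu,\qquad D=\int_X(v-\bar v)^2\mu.
\]
Thus $H$ is the relative entropy, and $H(\varphi|0)=\Mab(\varphi)$. Set also
\[
\sigma_k=\frac{\omega_\varphi^k\wedge\bar\omega^{n-k}}{\bar\omega^n},\qquad\sigma=\sum_{k=0}^n\sigma_k,\qquad \cB=\Big\{|\ddb\psi|_{\bar\omega}>\frac1{4n}\Big\},\qquad U=\{|u|>1\}.
\]
Outside $\cB$ we have $|w|\le1/2$, so $U\subset\cB$.

\begin{lemma}\label{excess}
We have
\[
\int_{X\setminus\cB}|\ddb\psi|^2+\int_\cB\big(\sigma+|u|e^u\big)\le CH,\qquad \|d\psi\|^2_{L^2}\le C\int_X\psi\,(\bar\mu-\mu)\le CH.
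\]
\end{lemma}
\begin{proof}
Let $\lambda\in(0,\infty)^n$ be the eigenvalues of $\omega_\varphi$ with respect to $\bar\omega$, and put
\[
\mathfrak e(\lambda)=(we^w-e^w+1)+\sum_{k=1}^{n-1}\big(\sigma_k-e^{kw/n}\big).
\]
Every bracket is nonnegative, and $\sigma+|w|e^w\le C(1+\mathfrak e)$. Thus $\mathfrak e$ extends to a proper continuous function on $[0,\infty)^n$. It vanishes only at $(1,\dots,1)$. Its Hessian there is positive definite, as the first bracket and the term $k=1$ show. Hence $\mathfrak e\ge c\min(|\ddb\psi|^2,1)$, and for the first claim it suffices to show that $\int\mathfrak e\,\bar\mu\le CH$. The first bracket has integral $H$. Since mixed volumes equal one,
\[
\int_X(\sigma_k-e^{kw/n})\,\bar\mu=\int_X\Big(1-e^{kw/n}+\frac kn(e^w-1)\Big)\bar\mu\le C\int_X(we^w-e^w+1)\,\bar\mu=CH.
\]

For the second claim, let $I=\int\psi(\bar\mu-\mu)$. Equation \eqref{ibp} gives $I\ge c\|d\psi\|_{L^2}^2$. Normalize $\int\psi\,\bar\mu=0$, so that $\int e^{\alpha|\psi|}\le C$ by \eqref{alpha}. For $0<\kappa\le\alpha/n$, the inequalities of Jensen, H\"older and Sobolev give
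\[
\kappa I\le H+\log\int_Xe^{-\kappa\psi}\bar\mu\le H+\kappa^2\int_X\psi^2e^{\kappa|\psi|}\bar\mu\le H+C\kappa^2I.
\]
Now choose $\kappa$ small.
\end{proof}

\section{A priori estimates}

In this section the time is fixed. We first estimate the contribution of the set $U$, where the volume form is far from $\omega^n$. Let
\[
m=|U|+\mu(U),\qquad H_U=\int_U|u|\,\mu,\qquad D_U=\int_Uv^2\mu,\qquad \rho=\sqrt m+H_U.
\]
By Lemma \ref{excess}, for any reference potential,
\begin{equation}\label{small}
m+H_U\le CH,\qquad D_U\le\int_\cB v^2\mu\le 2D+CH.
\end{equation}

\begin{lemma}\label{barrier}
There is $m_0>0$ with the following property. If $\varphi\in\cH_0$ is admissible and $0<m\le m_0$, then there is $\xi\in\cH$ with
\[
\xi\le\varphi,\qquad\omega_\xi\ge\tfrac12\omega,\qquad\omega_\xi^n\ge2^n\mu\ \text{ on }\{|u|\ge\tfrac32\},\qquad\int_U\xi^2\mu\le C\rho^2.
\]
\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be smooth, supported in $U$, and equal to one on $\{|u|\ge\frac32\}$. For $m_0<8^{-n}$ we can solve $\omega_\chi^n=8^n\zeta\mu+b\,\omega^n$ with $\chi\in\cH_0$ and a constant $b\in(0,1]$. Both $\phi=\varphi$ and $\phi=\chi$ satisfy
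\begin{equation}\label{dominate}
\omega_\phi^n\le3\omega^n+8^n1_U\mu.
\end{equation}
Let $V(t)=|\{\phi<-t\}|$ and $t_0=0$. Suppose that $V(t_j)\le2^{-j}$ and $m\le2^{-j}$. Then \eqref{dominate} and Lemma \ref{sublevel} give $V(t_{j+1})\le2^{-j-1}$ for $t_{j+1}=t_j+C(j+1)2^{-j/n}$. We therefore reach some $t_j\le C$ with $V(t_j)\le m$. One more application of Lemma \ref{sublevel} gives $V(t_j+s)\le C\exp(-cs\,m^{-1/n})$. Hence there is $t_*\le C$ such that, for both choices of $\phi$,
\begin{equation}\label{tail}
V(t)\le Cme^{-ct}\qquad\text{for }t\ge t_*.
\end{equation}

\emph{The case $n\ge3$.} Take $\xi=\chi/4-K$. Only the integral bound needs proof, and we argue as in the capacity estimates of \cite{gz}. Let $\Lambda=2n8^n$ and $\chi_t=(\chi+t)/\Lambda$. Then
\[
\{\chi<-t-\Lambda K\}\subset\{\chi_t<\varphi\}\subset\{\chi<-t\}.
\]
Apply the comparison principle to $\chi_t$ and $\varphi$, expand $\omega_{\chi_t}^n=((1-\Lambda^{-1})\omega+\Lambda^{-1}\omega_\chi)^n$, and apply it again to $\chi$ and $-t$. This gives
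\[
\mu(\{\chi<-t-\Lambda K\})\le\int_{\{\chi<-t\}}\omega_{\chi_t}^n\le V(t)+\frac n\Lambda\int_{\{\chi<-t\}}\omega_\chi^n.
\]
By \eqref{dominate}, the function $a(t)=\mu(U\cap\{\chi<-t\})$ satisfies $a(t+\Lambda K)\le2V(t)+\frac12a(t)$. Since $a\le m$, \eqref{tail} implies $a(t)\le Cme^{-ct}$. Thus $\int_U\chi^2\mu\le Cm$.

\emph{The case $n=2$.} Here we use the comparison method of \cite{gpt}. The estimate is a localized form of the fact that finite entropy implies finite quadratic energy on K\"ahler surfaces \cite{dgl}. For $\phi\in\{\varphi,\chi\}$, let
\[
y=(-\phi-t_*)_+,\qquad a=\Big(m+\int_Xy^2\omega_\phi^2\Big)^{1/2}.
\]
Choose $\gamma\in\cH_0$ with $2a^2\omega_\gamma^2\ge y^2\omega_\phi^2$, and set $\beta=-(256a^2-8a\gamma)^{1/2}$. This is a convex function of $\gamma$ with derivative $\kappa=4a/|\beta|\in(0,\frac14]$. Hence $\frac14\omega+\ddb\beta\ge\kappa\omega_\gamma$. At a negative minimum of $\phi+t_*-\beta$, we would have $y>|\beta|$ and $\omega_\phi^2\ge\kappa^2\omega_\gamma^2\ge8y^2\beta^{-2}\omega_\phi^2$, which is impossible. So $\beta-t_*\le\phi$ and $y\le|\beta|$.

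Young's inequality gives
\begin{equation}\label{young}
-\alpha\gamma\,e^u\le e^u\Big(u+\log\frac1m\Big)+me^{-\alpha\gamma}.
\end{equation}
By \eqref{alpha}, it follows that $\int_U|\gamma|\mu\le C\rho$. By \eqref{alpha}, \eqref{tail} and Cauchy-Schwarz, we also have $\int_{\{y>0\}}|\gamma|\le C\sqrt m$. Using \eqref{dominate},
\[
a^2-m\le C\Big(\int_{\{y>0\}}\beta^2+\int_U\beta^2\mu\Big)\le C(a\rho+a^2m).
\]
For small $m_0$ this gives $a\le C\rho$, and then $\int_U\beta^2\mu\le C\rho^2$. Denote the two functions so obtained by $\beta_\varphi$ and $\beta_\chi$. Since $|\chi|\le|\beta_\chi|+t_*$, the function $\xi=\chi/4+\beta_\varphi-t_*$ satisfies the integral bound. It also satisfies $\xi\le\varphi$ and $\omega_\xi\ge\frac14\omega_\chi+\frac12\omega$.
\end{proof}

\begin{lemma}\label{wild}
Let $\varphi$ be admissible with $m\le m_0$. Then
\begin{equation}\label{wild1}
\int_{\{|u|\ge2\}}|u|\,(1+\tr_{\omega_\varphi}\omega)\,\mu\le C\rho\sqrt{D_U},\qquad\text{and so}\qquad H_U\le2m+C\rho\sqrt{D_U}.
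\end{equation}
If $m_2=\mu(\{u\ge2\})$ is positive, then
\begin{equation}\label{wild2}
m_2^{1-1/n}\le C\Big(\frac{H_U}{m_2}+\log\frac1{m_2}\Big)\rho\sqrt{D_U}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $m>0$ and $\sup\varphi=0$. Fix a smooth convex function $k\ge0$ with $k=0$ on $[-\frac32,\frac32]$, $|k'|\le1$, and $k(s)\ge c|s|$ for $|s|\ge2$. By \eqref{chain}, every smooth $f\le0$ satisfies
\begin{equation}\label{test}
\int_Xk(u)\,\Delta f\,\mu=\int_Xf\,\Delta^*k(u)\,\mu\le\int_U|f||v|\,\mu.
\end{equation}
Take $f=\xi-\varphi$, with $\xi$ from Lemma \ref{barrier}, so that $|f|\le|\xi|$. Where $k(u)\ne0$, we have $\tr_{\omega_\varphi}\omega_\xi\ge2n$ by the arithmetic-geometric mean inequality. Hence $\Delta f=\tr_{\omega_\varphi}\omega_\xi-n\ge c(1+\tr_{\omega_\varphi}\omega)$ there. Now \eqref{wild1} follows by Cauchy-Schwarz.

For \eqref{wild2}, choose $\gamma\in\cH_0$ with $2m_2\,\omega_\gamma^n\ge\mu$ on $E=\{u\ge2\}$. By \eqref{young}, with $m_2$ in place of $m$,
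\[
\Lambda:=1+\frac1{m_2}\int_E|\gamma|\,\mu\le C\Big(\frac{H_U}{m_2}+\log\frac1{m_2}\Big).
\]
The function $f=\Lambda(e^{\gamma/\Lambda}-1)$ takes values in $[-\Lambda,0]$, and $\omega+\ddb f\ge e^{\gamma/\Lambda}\omega_\gamma$. By \eqref{test} and \eqref{wild1},
\[
\int_Xk(u)\,e^{\gamma/\Lambda}\tr_{\omega_\varphi}\omega_\gamma\,\mu\le C\rho\sqrt{D_U}+\Lambda\sqrt{mD_U}\le C\Lambda\rho\sqrt{D_U}.
\]
On $E$ we have $\tr_{\omega_\varphi}\omega_\gamma\ge cm_2^{-1/n}$, and $\int_Ee^{\gamma/\Lambda}\mu\ge m_2/e$ by Jensen's inequality. This proves \eqref{wild2}.
\end{proof}

We now show that the reference potential can be improved unless $D$ is much larger than $H$. Set
\[
\delta=\frac1{24(N+n)}.
\]

\begin{lemma}\label{improve}
Let $\epsilon_0$ be small, and let $h>0$ be sufficiently small depending on $\epsilon_0$. Suppose that $\varphi$ is admissible, that $\bar\varphi$ is a reference potential with $\|\bar\varphi\|_N\le\epsilon_0/2$, and that
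\[
H\le3h,\qquad D\le3h^{1-\delta}.
\]
Then there is a reference potential $\bar\varphi'$ with $\|\bar\varphi'-\bar\varphi\|_N\le h^{1/4}$ and $H(\varphi|\bar\varphi')\le h/2$.
\end{lemma}
\begin{proof}
Let $\eta$ be smooth and nondecreasing, with $\eta(s)=s$ for $|s|\le1$ and $\eta'(s)=0$ for $|s|\ge2$. The function $\tilde w=\eta(u)-\bar u$ is bounded and equals $w$ outside $U$. By Lemma \ref{excess}, $\int\tilde w^2\le Ch$. By \eqref{gradient} and \eqref{chain},
\[
(\Delta^*\tilde w)\,\mu=\big(-\eta'(u)v+\eta''(u)|\partial u|_\varphi^2\big)\mu+\bar v\bar\mu-n\ddb\big(\bar u\,(\omega_\varphi^{n-1}-\bar\omega^{n-1})\big).
\]
Since $d\omega_\varphi=d\omega$, the last term contains no derivatives of $\ddb\psi$. Therefore
\begin{align*}
e^u|\Delta^*\tilde w|&\le C\big(|v-\bar v|+|\ddb\psi|\big)&&\text{on }X\setminus\cB,\\
e^u|\Delta^*\tilde w|&\le C\big(|v|+|\eta''(u)||\partial u|^2_\varphi\big)e^u+C\sigma&&\text{on }\cB.
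\end{align*}
Apply \eqref{chain} to the function that vanishes on $[-1,1]$ and has second derivative $|\eta''|$. This gives $\int|\eta''(u)||\partial u|^2_\varphi\mu\le C\int_U|v|\mu$. From Lemma \ref{excess} and \eqref{small} we obtain
\[
\int_X|\partial\tilde w|_\varphi^2\,\mu=-\int_X\tilde w\,\Delta^*\tilde w\,\mu\le C(H+D)\le Ch^{1-\delta}.
\]
Where $|u|\le2$, we have $|d\tilde w|\le C\sigma^{1/2}|\partial\tilde w|_\varphi\le C(\sigma+e^u|\partial\tilde w|^2_\varphi)$. Elsewhere $|d\tilde w|=|d\bar u|\le C$. Hence
\begin{equation}\label{gradw}
\int_{X\setminus\cB}|d\tilde w|^2+\int_\cB|d\tilde w|\le Ch^{1-\delta}.
\end{equation}

Mollify $\tilde w$ at scale $r=h^{3\delta}$ in each chart of a fixed finite atlas, and patch the results with a partition of unity. Call the resulting function $g$. Then
\begin{equation}\label{mollify}
\|g\|_{C^N}\le Cr^{-N-n}\|\tilde w\|_{L^2}\le Ch^{3/8},\qquad\int_X(\tilde w-g)^2\le Crh^{1-\delta}=Ch^{1+2\delta}.
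\end{equation}
The second bound follows from \eqref{gradw}. Indeed, as $\tilde w$ is bounded, in a chart and for $|y|\le r$ we have
\[
|\tilde w(x+y)-\tilde w(x)|^2\le C\int_0^1\big(r^2|d\tilde w|^21_{X\setminus\cB}+r|d\tilde w|1_\cB\big)(x+sy)\,ds.
\]

On $U$ we have $|\tilde w-g|\ge1/2$, so $|U|\le Ch^{1+2\delta}$. By \eqref{small}, Lemma \ref{wild} applies, with $H_U\le Ch$, $\rho\le C\sqrt h$ and $D_U\le Ch^{1-\delta}$. If $m_2\ge h^{1+2\delta}$, then \eqref{wild2} gives $m_2^{1-1/n}\le Ch^{1-3\delta}$. Since $5\delta\le1/n$, we get $m_2\le Ch^{1+2\delta}$ in either case. Thus $m\le m_2+C|U|\le Ch^{1+2\delta}$ and $\rho\le Ch^{1/2+\delta}$. Now \eqref{wild1} gives
\begin{equation}\label{gain}
m+H_U\le Ch^{1+\delta/2}.
\end{equation}

Consider the map $\phi\mapsto\omega_\phi^n/\omega^n$ from $W^{N,2}/\mathbb R$ to the functions of mean one in $W^{N-2,2}$. Its derivative at $0$ is the isomorphism $\Delta_\omega$. By the inverse function theorem and \eqref{mollify}, there is $\bar\varphi'$ with
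\[
\omega_{\bar\varphi'}^n=\frac{e^g\bar\mu}{\int_Xe^g\bar\mu},\qquad\|\bar\varphi'-\bar\varphi\|_N\le Ch^{3/8}\le h^{1/4}\le\epsilon_0/2.
\]
It is smooth by elliptic regularity. Using $\log x\le x-1$,
\[
H(\varphi|\bar\varphi')\le\int_X\big((w-g)e^w-e^w+e^g\big)\bar\mu\le C\int_{X\setminus U}(\tilde w-g)^2+C(m+H_U).
\]
By \eqref{mollify} and \eqref{gain}, this is at most $Ch^{1+\delta/2}\le h/2$.
\end{proof}

\section{Proof of the main theorem}

We will deduce Theorem \ref{main} from the following $\epsilon$-regularity theorem.

\begin{thm}\label{epsreg}
If $\epsilon_0$ is small, there is $h_0>0$ with the following property. Suppose that a solution of \eqref{flow} exists and is admissible on $[t_0,t_0+1]$, and that $\Mab(\varphi(t_0))\le h_0$. Then $\|\varphi(t)\|_N\le\epsilon_0$ for some $t\in[t_0,t_0+1]$.
\end{thm}

To prove it we must control $H$ along the flow. The difficulty is that \eqref{gradient} bounds $\dot\varphi$ in $L^2(\mu)$, which says little where $\mu$ is small. We begin by constructing an energy whose gradient is negative wherever the metric is nearly degenerate.

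By \eqref{alpha}, we can fix $C_0$ such that, if $\varphi$ is admissible and $\|\psi\|_{L^2}\le1$, then $q=\psi$ satisfies
\begin{equation}\label{range}
q\le C_0,\qquad\text{and also } q\ge-C_0\text{ if }n\ge3.
\end{equation}
Let $\theta$ be the metric of a reference potential. For a function $q$, write
\[
s_k=\frac{\theta_q^k\wedge\theta^{n-k}}{\theta^n},\qquad J(q)=|q|+|dq|+|\ddb q|,\qquad c_k=\frac{2k}{n(n+1)}.
\]
Note that $c_1+\dots+c_n=1$. For constants $A>0$ and $A'\ge0$, define
\[
\cE(q)=\int_X\Big(\Phi(q)\sum_{k=1}^nc_ks_k+A'q_-^3\Big)\theta^n.
\]
If $n\ge3$, we take $\Phi(q)=(1-e^{-Aq})/A$ and $A'=0$. If $n=2$, we use the same $\Phi$ for $q\ge-1$, and extend it smoothly so that $\Phi''<0$ everywhere and $\Phi''(q)=-q^{-2}$ for $q\le-2$. In both cases, $\Phi'\ge c$ and $\Phi',\Phi'',\Phi'''$ are bounded in the range \eqref{range}. Define $G(q)$ by $\frac d{dt}\cE(q)=\int\dot q\,G(q)\theta^n$.

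\begin{lemma}\label{energy}
The constants $A,A'$ can be chosen so that the following holds. Wherever $J(q)\le1$,
\begin{equation}\label{E0}
G(q)=1-Aq+\ell(q)+O(J(q)^2),
\end{equation}
where $\ell$ is linear, $|\ell(q)|\le CJ(q)$, and $\int_X\ell(q)\theta^n=0$ for all smooth $q$. If $\theta_q\ge0$, $\ddb q$ is bounded and \eqref{range} holds, then
\begin{align}
G(q)&\le\Phi'(q)\big(2s_n-\tfrac{c_1}2(1+s_{n-1})\big),\label{E1}\\
\cE(q)&\le\int_Xq\,\theta^n-c\|dq\|_{L^2}^2+C\|q\|_{W^{1,2}}^3,\label{E2}\\
\cE(q)&\ge\int_Xq\,\theta^n-C\|q\|_{L^2}^2-C\int_Xq\,(\theta^n-\theta_q^n),\label{E3}\\
\int_XG(q)\,\theta^n&\ge1-A\int_Xq\,\theta^n-C\|q\|_{L^2}^2.\label{E4}
\end{align}
\end{lemma}
\begin{proof}
Let $S_k=\theta_q^k\wedge\theta^{n-1-k}$, and define $p_k,b_k$ by
\[
p_k\theta^n=\sqrt{-1}\partial q\wedge\bar\partial q\wedge S_k,\qquad b_k\theta^n=2\Ree\big(\sqrt{-1}\partial q\wedge\bar\partial S_k\big).
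\]
The first variation of $\int\Phi(q)s_k\theta^n$ is $\Phi'(q)s_k\theta^n+k\ddb(\Phi(q)S_{k-1})$. Since $\partial\bar\partial S_{k-1}=0$, summing over $k$ gives
\[
G(q)=\Phi'(q)\Big(2s_n-\sum_{k=1}^nc_ks_{k-1}\Big)+\sum_{k=1}^nkc_k\big(\Phi'(q)b_{k-1}+\Phi''(q)p_{k-1}\big)-3A'q_-^2.
\]
Here $\bar\partial S_k$ is a linear combination of the forms $\bar\partial\omega\wedge\theta_q^l\wedge\theta^{n-2-l}$ with $0\le l\le n-2$. This proves \eqref{E0}, with $\ell(q)\theta^n$ a linear combination of $\ddb q\wedge\theta^{n-1}$ and $\Ree(\sqrt{-1}\partial q\wedge\bar\partial\theta^{n-1})$. Both integrate to zero.

Suppose that $\theta_q\ge0$. In a $\theta$-unitary coframe $(e^r)$ that diagonalizes $\theta_q$, we have
\[
\theta_q^l\wedge\theta^{n-2-l}=\sum_{i<j}a_{ij}\prod_{r\ne i,j}\sqrt{-1}e^r\wedge\bar e^r,\qquad a_{ij}\ge0.
\]
Then $s_l$ is comparable to $\sum a_{ij}$, and $p_l$ to $\sum a_{ij}(|q_i|^2+|q_j|^2)$. The product of this form with $\partial q\wedge\bar\partial\omega$ is bounded by $C\sum a_{ij}(|q_i|+|q_j|)$. Hence, for $A$ large,
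\[
\sum_{k=1}^nkc_k|b_{k-1}|\le C\sum_{l=0}^{n-2}\sqrt{s_lp_l}\le c_1\sum_{l=0}^{n-2}\Big(\frac{s_l}2+Ap_l\Big).
\]
This proves \eqref{E1} wherever $\Phi''=-A\Phi'$. In the remaining case, $n=2$ and $q<-1$, only $l=0$ occurs and $s_0=1$. The torsion terms are then at most $C\sqrt{p_0}\le c_1|\Phi''(q)|p_0+Cq^2$, and \eqref{E1} holds for $A'$ large.

Equation \eqref{ibp} extends by approximation to functions with bounded $\ddb q$. It gives
\[
\int_X\Phi(q)s_k\theta^n=\int_X\Phi(q)\theta^n-\sum_{l<k}\int_X\Phi'(q)p_l\,\theta^n,\qquad\sum_{l<n}\int_Xp_l\,\theta^n=\int_Xq\,(\theta^n-\theta_q^n).
\]
Since $q-Cq^2\le\Phi(q)\le q$, we obtain \eqref{E2} and \eqref{E3}. For $n=2$ we also use the embedding $W^{1,2}\subset L^3$. Finally, differentiating $\cE(q+t)$ in $t$ gives
\[
\int_XG(q)\theta^n=\int_X\Big(\Phi'(q)\sum_{k=1}^nc_ks_k-3A'q_-^2\Big)\theta^n.
\]
As $\Phi'$ is decreasing, \eqref{ibp} gives $\int\Phi'(q)s_k\theta^n\ge\int\Phi'(q)\theta^n$. Since $\Phi'(q)\ge1-Aq-Cq^2$, \eqref{E4} follows.
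\end{proof}

The next lemma allows us to exchange $\bar\mu$ and $\mu$ in a time integral of $\dot\psi$, at the cost of a quadratic error. It concerns arbitrary paths and does not use the flow.

\begin{lemma}\label{abp}
If $\epsilon_0$ is small, there are $h_1,\tau_1\in(0,1)$ with the following property. Let $\varphi(t)$ and $\bar\varphi(t)$, $t\in[0,\tau]$, be smooth paths of admissible and of reference potentials. Suppose that $\tau\le\tau_1$ and
\[
h:=\sup_{[0,\tau]}H+\int_0^\tau\!\!\int_X\dot\psi^2\mu\le h_1.
\]
Then every smooth function $f$ on $X\times[0,\tau]$ satisfies
\[
\Big|\int_0^\tau\!\!\int_Xf\dot\psi\,(1-e^w)\Big|\le Ch\sup\big(|f|+|\dot f|\big).
\]
\end{lemma}
\begin{proof}
Add a constant to $\varphi$ so that $\int\psi(0)=0$. For $s,t\in[0,\tau]$, in either order, define
\[
Q_{s,t}=P_{\bar\omega(s)}\Big(\min_r\big(\psi(r)+|t-r|\big)\Big),
\]
where $r$ runs between $s$ and $t$. Then $Q_{s,t}\le\psi(t)$ and $Q_{s,s}=\psi(s)$. Put
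\[
Y=\sup_{s,t}\|Q_{s,t}\|^2_{W^{1,2}},\qquad Z=\sup_t\|\psi(t)\|_{L^2}^2\le Y,\qquad\varepsilon=h+\tau Y+Y^{3/2}+Z.
\]
We assume for now that $Y\le1$. Then $\psi(t)$ and $Q_{s,t}$ satisfy \eqref{range}.

Write $J=J(\psi)$, and let $\cG=\{J\le\kappa_1,\ |\dot\psi|\le1\}$. We fix $\kappa_1>0$ so small that $\cG$ is disjoint from $\cB$, and that $G(\psi)\ge1/2$ on $\cG$ for every choice of $\theta$. On $\cB$ we have $|\ddb\psi|\le C\sigma$. On $\cG^c\setminus\cB$ we have $\sigma+|\ddb\psi|\le C(J^2+\dot\psi^2e^u)$. So Lemma \ref{excess} and Cauchy-Schwarz give
\begin{equation}\label{goodbad}
\int_0^\tau\!\!\int_\cG\big(J^2+\dot\psi^2\big)+\int_0^\tau\!\!\int_{\cG^c}\big(J+\sigma+|\dot\psi|e^u\big)\le C\varepsilon.
\end{equation}

\emph{Step 1.} We claim that there is $\kappa_2>0$ with the following property. If $a$ is smooth on $X\times[0,\tau]$, with $|a-1|\le\kappa_2$ and $\dot a\le0$, then for $s\le t$,
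\begin{equation}\label{onesided}
c\|dQ_{s,t}\|_{L^2}^2+\frac12\|\psi(t)-Q_{s,t}\|_{L^1}\le\int_s^t\!\!\int_{\cG^c}a\dot\psi+C\varepsilon.
\end{equation}
Fix $s$, and let $\theta=\bar\omega(s)$ and $Q(t)=Q_{s,t}$. Define $g$ by $(1+g)\theta^n=a\,\omega^n$. If $\kappa_2$ and $\epsilon_0$ are small, then $|g|\le\frac12\min(1,c_1\Phi'(Q))$. By \eqref{E1},
\begin{equation}\label{sign}
G(Q)+g\le\Phi'(Q)\big(2s_n-\tfrac{c_1}2s_{n-1}\big).
\end{equation}
We will estimate the integral of
\[
\Theta=(1-\dot Q)\big(G(Q)+g\big)
\]
from above and from below.

Lemma \ref{envelope} applies to $Q-t$, with $\phi=\psi-t$. Together with \eqref{sign}, it shows that $\dot Q\le1$, and that $\Theta\le0$ almost everywhere on $\{Q<\psi\}$. Almost everywhere on $\{Q=\psi\}$, the derivatives $\dot Q$, $dQ$ and $\ddb Q$ agree with those of $\psi$. On $\cG$, the product $(1-\dot\psi)(G(\psi)+g)$ is nonnegative. Hence, by \eqref{E0}, almost everywhere on $\cG$,
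\[
\Theta\le(1-\dot\psi)\big(G(\psi)+g\big)\le(1-\dot\psi)(1+g)-A\psi+\ell(\psi)+C(J^2+\dot\psi^2).
\]
At almost every point where $\Theta>0$, we have $\theta_Q=\theta_\psi$ and $4s_n>c_1s_{n-1}$. There $\tr_{\theta_\psi}\theta=ns_{n-1}/s_n\le C$, so $\theta_\psi\ge c\theta$. Since $|\theta_\psi-\omega_\varphi|\le C\epsilon_0$, it follows that $\theta_\psi\le2\omega_\varphi$ at such points, if $\epsilon_0$ is small. Thus $\Theta\le C(1+|\dot\psi|)e^u$ almost everywhere, and we use this bound on $\cG^c$. By \eqref{goodbad} and $\int\ell(\psi)\theta^n=0$,
\begin{equation}\label{upper}
\int_s^t\!\!\int_X\Theta\,\theta^n\le\int_s^t\!\!\int_X(1+g-A\psi)\,\theta^n-\int_s^t\!\!\int_\cG a\dot\psi+C\varepsilon.
\end{equation}

For the lower bound, note that $\dot Q$ and $\nabla^2Q$ lie in every $L^p$, $p<\infty$. By smooth approximation, $\frac d{dt}\cE(Q)=\int\dot Q\,G(Q)\theta^n$ in the sense of distributions. Also $\cE(Q)$ is continuous in $t$, by \cite{bt}. Therefore
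\[
\int_s^t\!\!\int_X\Theta\,\theta^n=\int_s^t\!\!\int_X\big(G(Q)+g-g\dot Q\big)\theta^n-\cE(Q(t))+\cE(\psi(s)).
\]
Apply \eqref{E4} and $Q\le\psi$ to the first term, and \eqref{E2} to the second. Apply \eqref{E3} and Lemma \ref{excess} to the third, using $\theta_{\psi(s)}=\omega_{\varphi(s)}$. We obtain
\begin{equation}\label{lower}
\int_s^t\!\!\int_X\Theta\,\theta^n\ge\int_s^t\!\!\int_X(1+g-A\psi)\,\theta^n-\int_s^t\!\!\int_Xa\dot Q+c\|dQ(t)\|_{L^2}^2-C\varepsilon.
\end{equation}
Since $\dot a\le0$, $Q\le\psi$ and $Q(s)=\psi(s)$, integration by parts in time gives
\[
\int_s^t\!\!\int_Xa(\dot\psi-\dot Q)\ge\frac12\|\psi(t)-Q(t)\|_{L^1}.
\]
With \eqref{upper} and \eqref{lower}, this proves \eqref{onesided}.

\emph{Step 2.} We show that $\varepsilon\le Ch$. Step 1 also applies to the paths run backward in time. This leaves $\cG$ unchanged and reverses the sign of $\dot\psi$. Taking $a=1$ in both directions, we find for all $s,t$ that
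\begin{equation}\label{twosided}
\Big|\int_s^t\!\!\int_{\cG^c}\dot\psi\Big|+\|dQ_{s,t}\|_{L^2}^2+\|\psi(t)-Q_{s,t}\|_{L^1}\le C\varepsilon.
\end{equation}
As $\int_0^\tau\int_\cG|\dot\psi|\le C\sqrt h$, the means of $\psi(t)$ and $Q_{s,t}$ are bounded by $C(\sqrt h+\varepsilon)$. The Poincar\'e inequality, Lemma \ref{excess} and \eqref{twosided} now give $Z\le C(h+\varepsilon^2)$ and $Y\le C\varepsilon$. Since $\varepsilon\le h+3Y$, it follows that
\[
Y\le C\varepsilon\le C\big(h+\tau Y+Y^{3/2}\big).
\]
For small $\tau_1$, we have shown that $Y\le1$ implies $Y\le Ch+CY^{3/2}$.

The same holds for the quantity $Y(\tau')$ defined by a subinterval $[0,\tau']$, and $Y(0)\le Ch$ by Lemma \ref{excess}. Moreover, $Y(\tau')$ is continuous. Indeed, $Q_{s,t}+\bar\varphi(s)$ is the $\omega$-envelope of a continuously varying obstacle, so it is continuous in $(s,t)$ in the uniform norm. By \eqref{ibp}, any two such envelopes satisfy $\|d(q-q')\|_{L^2}^2\le C\|q-q'\|_{L^\infty}$. If $h_1$ is small, continuity therefore gives $Y\le Ch<1$. Hence $\varepsilon\le Ch$.

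\emph{Step 3.} By scaling, assume that $|f|+|\dot f|\le\kappa_2/2$. Apply \eqref{onesided} on $[0,\tau]$ with $a=1-\kappa_2t/2\pm f$. The contribution of $1-\kappa_2t/2$ is $O(h)$, by \eqref{twosided} and integration by parts in time. Hence $|\int_0^\tau\int_{\cG^c}f\dot\psi|\le Ch$. The remaining parts of the integral in the lemma are bounded by
\[
C\int_0^\tau\!\!\int_{\cG^c}|\dot\psi|e^u+C\int_0^\tau\!\!\int_\cG|\dot\psi|J,
\]
which is at most $Ch$ by \eqref{goodbad}.
\end{proof}

\begin{lemma}\label{weakstrong}
If $\epsilon_0$ is small, there is $h_2>0$ with the following property. Let $\varphi(t)$ be an admissible solution of the flow on $[0,\tau]$, where $\tau\le\tau_1$. Let $\bar\varphi(t)$ be the solution starting at a reference potential. If $H(0)\le h_2$, then
\[
\sup_{[0,\tau]}H+\int_0^\tau D\le3H(0).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{stable}, $\bar\varphi(t)$ remains a reference potential. Let $h(t)=\sup_{[0,t]}H+\int_0^tD$. Decrease $h_1$ so that $H\le h_1$ implies $m\le m_0$, and consider times with $h(t)\le h_1$. Define
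\[
\tilde H=\Mab(\varphi)-\Mab(\bar\varphi)+\int_X\psi\bar v\,\bar\mu=H+\int_X\bar u\,\big(\mu-\bar\mu-(\bar\Delta\psi)\bar\mu\big).
\]
The last bracket is $O(|\ddb\psi|^2)$ outside $\cB$ and $O(\sigma)$ on $\cB$. Hence $|\tilde H-H|\le C\epsilon_0H$ by Lemma \ref{excess}.

Since $\dot\psi=v-\bar v$, we have $v^2=\dot\psi^2+\dot\psi\bar v+v\bar v$. By \eqref{gradient},
\begin{equation}\label{dH}
\frac{d\tilde H}{dt}=-D+\int_X\bar v\dot\psi\,(\bar\mu-\mu)+\mathcal R,\qquad \mathcal R=-\int_Xv\bar v\,\mu+\int_X\bar v^2\bar\mu+\int_X\psi\,\partial_t(\bar v\bar\mu).
\end{equation}
Substitute $v\mu=-n\ddb(u\omega_\varphi^{n-1})$, the same formula for $\bar v\bar\mu$, and $\partial_t\bar u=\bar\Delta\bar v$. After integration by parts,
\[
\mathcal R=n\int_X\ddb\bar v\wedge\Big[u\,\omega_\varphi^{n-1}-\bar u\,\bar\omega^{n-1}-(\bar\Delta\psi)\bar\omega^{n-1}-(n-1)\bar u\,\ddb\psi\wedge\bar\omega^{n-2}\Big].
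\]
The bracket is the first-order Taylor remainder of $u\,\omega_\varphi^{n-1}$ at $\omega_\varphi=\bar\omega$, so it is $O(|\ddb\psi|^2)$ outside $\cB$. On $\cB$ it is bounded by $C\sigma+C1_{\{|u|\ge2\}}|u|e^u\tr_{\omega_\varphi}\omega$. By Lemma \ref{excess}, \eqref{wild1} and \eqref{small},
\[
|\mathcal R|\le C\epsilon_0\big(H+\rho\sqrt{D_U}\big)\le C\epsilon_0(H+D).
\]
Now integrate \eqref{dH} in time, and apply Lemma \ref{abp} with $f=\bar ve^{\bar u}$ to the middle term. This gives
\[
H(t)+\int_0^tD\le H(0)+C\epsilon_0h(t).
\]
Hence $h(t)\le2H(0)+2C\epsilon_0h(t)$. We fix $\epsilon_0$ so that $2C\epsilon_0\le1/3$. Then $h(t)\le h_1$ implies $h(t)\le3H(0)$, and the lemma follows by continuity with $h_2=h_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epsreg}]
Let $a_j=2^{-j}h_0$. Choose $h_0\le h_2$ so small that Lemma \ref{improve} applies for all $h\le h_0$, and that
\[
\sum_{j\ge0}a_j^\delta\le\tau_1,\qquad\sum_{j\ge0}a_j^{1/4}\le\frac{\epsilon_0}2.
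\]
We construct times $t_j$ and reference potentials $\bar\varphi_j$ with
\[
t_j\le t_{j+1}\le t_j+a_j^\delta,\qquad\|\bar\varphi_j\|_N\le\sum_{i<j}a_i^{1/4},\qquad H(\varphi(t_j)|\bar\varphi_j)\le a_j.
\]
Start with $\bar\varphi_0=0$. Given $t_j$ and $\bar\varphi_j$, let $\bar\varphi(t)$ solve the flow with $\bar\varphi(t_j)=\bar\varphi_j$. Its norm does not increase, by Lemma \ref{stable}. By Lemma \ref{weakstrong}, there is $t_{j+1}\in[t_j,t_j+a_j^\delta]$ at which $H\le3a_j$ and $D\le3a_j^{1-\delta}$. Lemma \ref{improve} then provides $\bar\varphi_{j+1}$.

The times $t_j$ converge to some $t_\infty\le t_0+1$. By Lemma \ref{excess}, $\|d(\varphi(t_j)-\bar\varphi_j)\|_{L^2}^2\le Ca_j$. Thus $\bar\varphi_j\to\varphi(t_\infty)$ in $W^{1,2}/\mathbb R$. By weak lower semicontinuity, $\|\varphi(t_\infty)\|_N\le\epsilon_0$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
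We first claim that there is $d_0>0$, depending also on $M$, such that every admissible $\varphi$ with $\Mab(\varphi)\le M$ and $\int v^2\mu\le d_0$ satisfies $\Mab(\varphi)\le h_0$.

If not, take a sequence of admissible potentials with $h_0<\Mab\le M$ and $\int v^2\mu\to0$. Let $f(s)=e^s/(1+e^s)$, so that $0<f<1$ and $0<f'(s)\le e^s$. By Cauchy-Schwarz, $\int\tr_\omega\omega_\varphi=n$, and \eqref{chain},
\[
\Big(\int_X|df(u)|\Big)^2\le C\int_Xf'(u)^2|\partial u|^2_\varphi\le C\int_Xf'(u)|\partial u|_\varphi^2\,\mu=C\int_Xf(u)v\,\mu\longrightarrow0.
\]
By the Poincar\'e inequality, along a subsequence $e^u$ tends almost everywhere to a constant in $[0,\infty]$. The bound $\Mab\le M$ makes the functions $e^u$ uniformly integrable, and they have integral one. So the constant is one, and $e^u\to1$ in $L^1$. In particular, $m\to0$ and $\int_{X\setminus U}u\,\mu\to0$. Since $H_U\le M+1$, the numbers $\rho$ are bounded, and \eqref{wild1} gives $H_U\to0$. Thus $\Mab\to0$. This contradiction proves the claim.

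Set $T_0=2+M/d_0$. In case (i) with $T>T_0$, and in case (ii), the solution exists and is admissible on an interval $[a,a+T_0]$. By \eqref{gradient}, $\int_0^T\int_Xv^2\mu\le M$. So there is $t_0\in[a,a+T_0-1]$ at which $\int v^2\mu\le d_0$. By the claim, $\Mab(\varphi(t_0))\le h_0$. Theorem \ref{epsreg} gives a time $t<T$ with $\|\varphi(t)\|_N\le\epsilon_0$. By uniqueness and Lemma \ref{stable}, $T=\infty$ and the solution converges exponentially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to bound $\osc\varphi$ at each time in terms of $(X,\omega)$, $M$ and $p$. We adapt the $C^0$ estimate of Chen-Cheng \cite{cc}; see also \cite{lw} for K\"ahler metrics with scalar curvature bounded above.

Normalize $\sup\varphi=0$, and write $\R_+=\max(\R_\varphi,0)$. Since $\int(u_++\R_+^p)\mu\le2M+1$, there is $\gamma\in\cH_0$ with $\omega_\gamma^n\ge c(u_++\R_+^p)\mu$. Let $0<\kappa\le\alpha/2$. At a maximum point of $u+\kappa(\gamma-\varphi)$,
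\[
0\ge\Delta\big(u+\kappa(\gamma-\varphi)\big)\ge-\R_++c\kappa\,(u_++\R_+^p)^{1/n}-n\kappa.
\]
As $p>n$, this bounds $\R_+$ and then $u_+$ at that point by a constant $C_\kappa$. Therefore $u\le C_\kappa+\kappa\osc\varphi-\kappa\gamma$ on $X$. By \eqref{alpha},
\[
0\le\Lambda:=\log\|e^u\|_{L^2}\le C_\kappa+\kappa\osc\varphi.
\]
On the other hand, suppose that $\mu(\{\varphi<-t_j\})\le2^{-j}$. By Cauchy-Schwarz and Lemma \ref{sublevel}, we have $\mu(\{\varphi<-t_{j+1}\})\le2^{-j-1}$ for $t_{j+1}=t_j+C(1+j+\Lambda)2^{-j/n}$. Starting from $t_0=0$, we conclude that $\osc\varphi\le C(1+\Lambda)$, with $C$ depending only on $(X,\omega)$. Choosing $C\kappa\le1/2$ bounds $\osc\varphi$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976).

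\bibitem{berman} R. J. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019).

\bibitem{bdl} R. J. Berman, T. Darvas and C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. \textbf{21} (2017).

\bibitem{calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ. Press, 1982.

\bibitem{cc} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics, I and II}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{chen-he} X. X. Chen and W. He, \emph{On the Calabi flow}, Amer. J. Math. \textbf{130} (2008).

\bibitem{clwz} X. X. Chen, H. Li, B. Wang and K. Zheng, \emph{Long-time existence of the Calabi flow on compact K\"ahler surfaces}, arXiv:2612.22487.

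\bibitem{cherrier} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. \textbf{111} (1987).

\bibitem{cz} J. Chu and B. Zhou, \emph{Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, arXiv:1702.05230.

\bibitem{daf} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979).

\bibitem{dgl} E. Di Nezza, V. Guedj and C. H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem{dk} S. Dinew and S. Ko\l odziej, \emph{Pluripotential estimates on compact Hermitian manifolds}, Advances in Geometric Analysis, Adv. Lect. Math. \textbf{21}, Int. Press, 2012.

\bibitem{gz} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007).

\bibitem{gpt} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. \textbf{198} (2023).

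\bibitem{kol} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998).

\bibitem{lw} H. Li and B. Wang, \emph{Calabi-energy sublevels, K-stability and Calabi flow}, arXiv:2611.14189.

\bibitem{lzz} H. Li, L. Zhang and K. Zheng, \emph{Calabi flow with bounded $L^p$ scalar curvature}, arXiv:2312.05816.

\bibitem{liu} J. Liu, \emph{Complex Alexandrov-Bakelman-Pucci estimate and its applications}, arXiv:2410.04395.

\bibitem{ms} L. Ma and L. Sheng, \emph{On global Chern-Calabi flows on compact complex surfaces}, arXiv:2610.31068.

\bibitem{openai} OpenAI, \emph{A finite-time singularity of Calabi flow on projective space}, preprint (2026), github.com/openai/math.

\bibitem{shen} X. S. Shen, \emph{A Chern-Calabi flow on Hermitian manifolds}, arXiv:2011.09683.

\bibitem{sz} G. Sz\'ekelyhidi, \emph{Remark on the Calabi flow with bounded curvature}, arXiv:1209.2649.

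\bibitem{tian} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem{tw09} V. Tosatti and B. Weinkove, \emph{Estimates for the complex Monge-Amp\`ere equation on Hermitian and balanced manifolds}, Asian J. Math. \textbf{14} (2010).

\bibitem{tw10} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{tw13} V. Tosatti and B. Weinkove, \emph{The Chern-Ricci flow on complex surfaces}, Compos. Math. \textbf{149} (2013).

\bibitem{tw15} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. \textbf{99} (2015).

\bibitem{tso} K. Tso, \emph{On an Aleksandrov-Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985).

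\end{thebibliography}

\end{document}
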